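\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,natbib,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\emph{#1.} }{\hfill$\square$\vspace{5pt}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\St}{\mathcal{S}}

\begin{document}

\title{Meets and realizability for the lattice of worker-quasi-stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under substitutability, worker-quasi-stable matchings form a lattice for Blair's order. We determine its meet: it is the firm-optimal stable matching of an explicit reduced market, obtained in the many-to-one case by truncating workers' preferences. The formula also holds in many-to-many markets with contracts, finite or not. We then ask which lattices arise in many-to-one markets. Already with two firms, every complete lattice occurs as the part lying above the worker-optimal stable matching. In contrast, deciding whether a finite lattice occurs as the whole lattice is NP-complete.
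\end{abstract}

\section{Introduction}

This paper concerns two-sided markets in which firms with substitutable choice functions hire workers. A many-to-one matching is \emph{worker-quasi-stable} when it is individually rational and no employed worker is part of a blocking pair. \cite{B22} prove that the set $\Q$ of these matchings is a lattice under the order of \cite{blair88}. They construct the join, deduce from finiteness that the meet exists, and leave its computation as an open question. Their theorem also raises the question that Blair asked about stable matchings: which lattices occur? We address both.

Our first result is a formula for the meet. Given some worker-quasi-stable matchings, say that a firm has a \emph{pending offer} for a worker if, in one of them, it does not employ her but would like to. Let each worker delete from her list the best firm with a pending offer for her, and all firms below it. The common lower bounds of the given matchings are exactly the worker-quasi-stable matchings of this truncated market, and the meet is its firm-optimal stable matching. So one run of deferred acceptance computes the meet. Conversely, every firm-optimal stable matching can be obtained as the meet of two trivial matchings. We prove the formula for arbitrary families of matchings in many-to-many markets with contracts, without assuming finiteness.

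Our other two theorems concern the original many-to-one model, without contracts. Every complete lattice is the stable set of a market with two firms, and is at the same time an upper interval of $\Q$. Hence $\Q$ satisfies no lattice identity beyond those of all lattices. However, not every finite lattice is isomorphic to some $\Q$, and one would like to characterize those that are. We show that recognizing them is NP-complete. Thus, unless $\mathrm{P}=\mathrm{NP}$, no efficiently testable condition turns the lattice theorem into an ``if and only if'' statement.

The papers closest to our first theorem are \cite{BJM26} and \cite{yang}, which extend the lattice theorem to finite many-to-many markets, the latter with contracts.\footnote{Yang interchanges the roles of firms and workers. \cite{BJM26b} obtain a lattice for the firms' unanimous order under strong substitutability. Earlier work on quasi-stability includes \cite{soto}, \cite{blum} and \cite{wu}.} \cite{BJM26} compute the meet of two \emph{stable} matchings. Yang writes the meet of two quasi-stable matchings as the join of all their common lower bounds. That expression presupposes the list of lower bounds, which can be exponentially long.

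Realizability has been studied for stable matchings. \cite{blair84} obtains every finite distributive lattice from a one-to-one market. \cite{EF} obtain every finite lattice $K$ in the many-to-many model, with $O(|K|^4)$ agents. \cite{danilov} obtains every complete lattice with one firm and one worker, each of whom may sign many contracts at once. In our construction each worker holds at most one job, there are no contracts, and $2|K|$ agents suffice for finite $K$. We know of no earlier work on recognizing lattices of quasi-stable matchings.

Section \ref{model} sets up the model and Section \ref{meet} computes the meet. Section \ref{real} contains the two theorems on realizability. Section \ref{lad} shows that the law of aggregate demand does restrict the sublattices of $\Q$, and Section \ref{concl} concludes.

\section{Model and preliminaries}\label{model}

A \textbf{market} $M$ has a set of firms $F$, a set of workers $W$, and a set of contracts $X$, each involving one firm and one worker. These sets need not be finite. For $Y\subseteq X$, let $Y(i)$ be the set of contracts in $Y$ that involve agent $i$. Agent $i$ has a choice function $C_i$, with $C_i(S)\subseteq S$ for $S\subseteq X(i)$. It is \textbf{substitutable} ($C_i(S)\cap S'\subseteq C_i(S')$ if $S'\subseteq S$) and \textbf{consistent} ($C_i(S')=C_i(S)$ if $C_i(S)\subseteq S'\subseteq S$). The aggregate choice functions
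\[
C_F(Y)=\bigcup_{f\in F} C_f(Y(f)),\qquad C_W(Y)=\bigcup_{w\in W} C_w(Y(w))
\]
inherit both properties. They are therefore path independent: $C(Y\cup Y')=C(C(Y)\cup Y')$.

The contracts that firms \textbf{demand} at $Y$, and their \textbf{pending offers}, are
\[
D(Y)=\{x\in X: x\in C_F(Y\cup\{x\})\}\quad\text{and}\quad O(Y)=D(Y)\setminus Y.
\]

\begin{definition}
A set $\mu\subseteq X$ is a \textbf{worker-quasi-stable matching} if $\mu\subseteq C_W(D(\mu))$, and a \textbf{stable matching} if $\mu=C_W(D(\mu))$.
\end{definition}

This is the formulation of \cite{yang}; the second condition is equivalent to individual rationality together with the absence of blocking contracts. We denote the two sets by $\Q$ (or $\Q(M)$) and $\St$. Each $\mu\in\Q$ satisfies $C_F(\mu)=\mu$.

On sets with $C_F(\mu)=\mu$, \textbf{Blair's order} is given by $\mu\succeq\nu$ if $C_F(\mu\cup\nu)=\mu$. By path independence it is a product of partial orders, one for each firm, with least element $\emptyset$. In particular,
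\begin{equation}\label{sandwich}
\mu\succeq\lambda\succeq\nu\ \text{ and }\ \mu(f)=\nu(f)\quad\text{imply}\quad\lambda(f)=\mu(f).
\end{equation}

A market is \textbf{many-to-one} if $F$ is finite, $X\subseteq F\times W$, and each worker chooses her best acceptable firm according to a strict preference. We then identify $\mu(f)$ with a set of workers, and say that $f$ \textbf{rejects} $w$ at $\mu$ if $(f,w)\notin D(\mu)$. An individually rational matching is in $\Q$ exactly when each employed worker is rejected by all firms she prefers to her employer. So finite many-to-one markets are the setting of \cite{B22}. Deleting a pair that is unacceptable to one of its members does not affect $\Q$, $\St$ or $\succeq$.

The next two lemmas are essentially known for finite markets \citep{B22,BJM26,yang}. We include proofs that do not use finiteness.

\begin{lemma}\label{basic}
Let $Y\subseteq X$, $C_F(\mu)=\mu$ and $C_F(\nu)=\nu$.
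\begin{enumerate}[(i)]
\item $D$ reverses inclusions, $C_F(Y)=Y\cap D(Y)$, and $D(C_F(Y))=D(Y)$.
\item If $\mu\subseteq Y\subseteq X\setminus O(\mu)$, then $C_F(Y)=\mu$.
\item $\mu\succeq\nu$ if and only if $\nu\cap O(\mu)=\emptyset$. In that case $D(\mu)\subseteq D(\nu)$.
\item If each $x\in Y$ belongs to $C_W(Z_x)$ for some $Z_x\supseteq D(Y)$, then $C_F(Y)\in\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The claims in (i) follow from substitutability, the definition of $D$, and path independence, respectively. For (ii), we have $C_F(Y)\subseteq Y\cap D(\mu)=\mu$, and consistency applies. Taking $Y=\mu\cup\nu$ gives the ``if'' part of (iii). If $\mu\succeq\nu$, then (i) gives $D(\mu)=D(\mu\cup\nu)\subseteq D(\nu)$ and $(\mu\cup\nu)\cap D(\mu)=\mu$, which proves the rest of (iii). For (iv), each $x\in C_F(Y)$ lies in $D(Y)\subseteq Z_x$. By substitutability, $x\in C_W(D(Y))=C_W(D(C_F(Y)))$.
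\end{proof}

\begin{lemma}\label{join}
\begin{enumerate}[(i)]
\item Each family $\mathcal A\subseteq\Q$ has the join $C_F(\bigcup_{\mu\in\mathcal A}\mu)$ in $\Q$.
\item If $\mu\in\Q$ and $x\in C_W(D(\mu))\setminus\mu$, then $\mu+x:=C_F(\mu\cup\{x\})$ belongs to $\Q$, contains $x$, and satisfies $\mu+x\succ\mu$.
\item The greatest element of $\Q$ is stable, so it is the firm-optimal stable matching $\mu_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the set belongs to $\Q$ by Lemma \ref{basic}(iv), taking $Z_x=D(\mu)$ for some $\mu\in\mathcal A$ containing $x$. It is an upper bound by path independence. If $\lambda$ is another upper bound, the union of $\mathcal A$ avoids $O(\lambda)$, so $\lambda$ dominates this set by Lemma \ref{basic}(iii). In (ii), membership and dominance follow in the same way from $\mu\cup\{x\}\subseteq C_W(D(\mu))$, and $x\in\mu+x$ because $x\in D(\mu)$. By (i), $\Q$ has a greatest element, and by (ii) it is stable.
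\end{proof}

\section{Lattice structure: the meet}\label{meet}

For $O\subseteq X$, the \textbf{reduced market} $M^O$ has contract set $X\setminus O$. Firms choose as before, and workers choose as if they also held the offers in $O$:
\[
C^O_w(S)=C_w(S\cup O(w))\setminus O.
\]
Substitutability and consistency pass directly from $C_w$ to $C_w^O$. In a many-to-one market, $w$ simply keeps the part of her list strictly above all her offers in $O$.

\begin{theorem}\label{thmeet}
In every market, $\Q$ is a complete lattice. Given $\mathcal A\subseteq\Q$, let $O=\bigcup_{\mu\in\mathcal A}O(\mu)$. Then:
\begin{enumerate}[(i)]
\item the set of common lower bounds of $\mathcal A$ in $\Q$ is $\Q(M^O)$;
\item the meet of $\mathcal A$ is the firm-optimal stable matching of $M^O$;
\item if $X$ is finite, the meet is obtained from $O$ with at most $|X|+1$ evaluations of each of $C_F$ and $C_W$.
\end{enumerate}
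\end{theorem}

We prove the theorem through two lemmas. Call $O\subseteq X$ \textbf{admissible} if $O\subseteq D(X\setminus O)$. That is, firms demand the contracts in $O$ whatever they hold outside $O$.

\begin{lemma}\label{adm}
A union of admissible sets is admissible. If $C_F(\mu)=\mu$ and $O(\mu)\subseteq O\subseteq D(\mu)$, then $O$ is admissible.
\end{lemma}
\begin{proof}
The first claim holds because $D$ reverses inclusions. For the second, Lemma \ref{basic}(i)--(ii) gives $O\subseteq D(\mu)=D(X\setminus O(\mu))\subseteq D(X\setminus O)$.
\end{proof}

\begin{lemma}\label{reduce}
If $O$ is admissible, then $\Q(M^O)=\{\nu\in\Q:\nu\cap O=\emptyset\}$. If moreover $X$ is finite, set $O_0=O$ and
\begin{equation}\label{DA}
\nu_t=C_F(X\setminus O_t),\qquad O_{t+1}=O_t\cup\big(\nu_t\setminus C_W(\nu_t\cup O_t)\big).
\end{equation}
Then $O_{t+1}=O_t$ for some $t\le|X|$, and for this $t$ the set $\nu_t$ is the greatest element $\gamma(O)$ of $\Q(M^O)$.
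\end{lemma}
\begin{proof}
Let $\nu\subseteq X\setminus O$. The firms' demand at $\nu$ in $M^O$ is $D(\nu)\setminus O$. Since $O\subseteq D(X\setminus O)\subseteq D(\nu)$,
\[
C^O_W(D(\nu)\setminus O)=C_W(D(\nu))\setminus O.
\]
So $\nu\in\Q(M^O)$ if and only if $\nu\in\Q$.

Next, we show by induction that $O_t$ is admissible and is avoided by each $\lambda\in\Q(M^O)$. Assume this for $t$. Then $D(\nu_t)=D(X\setminus O_t)=\nu_t\cup O_t$, so $O(\nu_t)=O_t$, and $O_{t+1}$ is admissible by Lemma \ref{adm}. By Lemma \ref{basic}(iii), $\nu_t\succeq\lambda$ and $D(\nu_t)\subseteq D(\lambda)$. Substitutability gives
\[
\lambda\cap\nu_t\subseteq C_W(D(\lambda))\cap D(\nu_t)\subseteq C_W(D(\nu_t))=C_W(\nu_t\cup O_t),
\]
so $\lambda$ avoids $O_{t+1}$.

The sets $O_t$ increase, so $O_{t+1}=O_t$ for some $t\le|X|$. At that point $\nu_t\subseteq C_W(D(\nu_t))$. Thus $\nu_t$ belongs to $\Q$, avoids $O$, and dominates each $\lambda\in\Q(M^O)$.
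\end{proof}

\noindent\begin{proof}[Proof of Theorem \ref{thmeet}]
By Lemma \ref{basic}(iii), the common lower bounds of $\mathcal A$ are the members of $\Q$ that avoid $O$. The set $O$ is admissible by Lemma \ref{adm}, so Lemma \ref{reduce} gives (i) and (iii). Blair's order is the same in $M$ and $M^O$, so Lemma \ref{join}(iii), applied to $M^O$, gives (ii). All joins exist by Lemma \ref{join}(i).
\end{proof}

Iteration \eqref{DA} is the firm-proposing deferred acceptance algorithm \citep{GS,HM}, run in $M^O$.

\begin{example}\label{ex}
Firms $f$ and $g$ have one position each. Firm $f$ ranks worker $y$ above worker $w$, and $g$ ranks worker $z$ above $w$. Worker $w$ prefers $g$ to $f$, while $y$ accepts only $f$ and $z$ accepts only $g$. Writing matchings as $(\mu(f),\mu(g))$, take $\mu=(w,z)$ and $\mu'=(y,w)$. Giving each firm its worse assignment would place $w$ at both firms. The pending offers are $(f,y)$ and $(g,z)$, so only $w$ remains in the truncated market, and $\mu\wedge\mu'=(\emptyset,w)$. Together with $(\emptyset,z)$ and $(y,z)$, these three matchings form a pentagon. Thus $\Q$ need not be modular even in a one-to-one market.\hfill$\Diamond$
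\end{example}

Computing a meet is no easier than computing a firm-optimal stable matching.

\begin{proposition}
Each many-to-one market $M$ can be extended by two workers per firm so that its firm-optimal stable matching is the meet of two matchings that employ only new workers.
\end{proposition}
\begin{proof}
For each $f$, add workers $s_f$ and $s'_f$ who accept only $f$. From a set $S$, firm $f$ now chooses $S\cap\{s_f,s'_f\}$ if this is non-empty, and $C_f(S)$ otherwise. This rule is substitutable and consistent. The matchings $\mu=\{(f,s_f):f\in F\}$ and $\mu'=\{(f,s'_f):f\in F\}$ are worker-quasi-stable, with $O(\mu)=\mu'$ and $O(\mu')=\mu$. The reduced market is $M$, and Theorem \ref{thmeet} applies.
\end{proof}

We close the section with a consequence that is needed later.

\begin{corollary}\label{list}
In a finite market, $\Q$ can be listed in such a way that finding $k$ elements, or all of them if there are fewer, takes a number of steps and choice evaluations polynomial in $k$ and $|X|$.
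\end{corollary}
\begin{proof}
Start from $\mu_F=\gamma(\emptyset)$. For each $\mu$ found and each $x\in\mu$, compute $\gamma(O(\mu)\cup\{x\})$, as Lemmas \ref{adm} and \ref{reduce} allow. If $\nu\in\Q$ and $\mu\succ\nu$, there is $x\in\mu\setminus\nu$, because $\mu\subseteq\nu$ would give $\nu\succeq\mu$. For this $x$ we have $\mu\succ\gamma(O(\mu)\cup\{x\})\succeq\nu$. Hence the search reaches every $\nu\in\Q$.
\end{proof}

\section{Realizability in many-to-one markets}\label{real}

From now on, markets are many-to-one and unacceptable pairs have been deleted. The first subsection shows that the upper part of $\Q$ is arbitrary. The second studies $\Q$ as a whole.

\subsection{The part above the worker-optimal stable matching}

Let $\mu_W$ denote the worker-optimal stable matching.

\begin{theorem}\label{thuniv}
For each complete lattice $K$ there is a many-to-one market with two firms in which
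\[
\St=\{\mu\in\Q:\mu\succeq\mu_W\}\cong K.
\]
If $K$ is finite with $m$ meet-irreducible elements, then $2m$ workers suffice.
\end{theorem}
\begin{proof}
Choose $N\subseteq K$ such that each element of $K$ is a meet of members of $N$. For finite $K$, take the meet-irreducible elements. Put $U_k=\{n\in N:k\not\le n\}$.\footnote{This standard representation is also the starting point of \cite{danilov}.} Then $k\le k'$ if and only if $U_k\subseteq U_{k'}$, and $k\mapsto U_k$ turns arbitrary joins into unions. Hence each $V\subseteq N$ contains a largest set of the form $U_k$, which we call $V^\circ$.

The firms are $f_1$ and $f_2$. For $n\in N$ and $i=1,2$, worker $(n,i)$ ranks $f_i$ first and $f_{3-i}$ second. When $f_i$ faces the workers $(n,i)$ with $n\in H$ and the workers $(n,3-i)$ with $n\in V$, it hires all of the second group, and those of the first group with $n\notin V^\circ$. This rule is substitutable because $V^\circ$ increases with $V$. It is consistent because removing rejected workers does not change $V$.

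Describe a matching by the sets $(H_i,V_i)$ hired by $f_i$, for $i=1,2$. It belongs to $\Q$ exactly when $H_i\cap V_i^\circ=\emptyset$ and $V_i\subseteq V_{3-i}^\circ$ for both $i$. The chain
\[
V_1\subseteq V_2^\circ\subseteq V_2\subseteq V_1^\circ\subseteq V_1
\]
forces $V_1=V_2=U_k$ for some $k$. So $\Q$ consists of the triples $(k,H_1,H_2)$ with $H_1,H_2\subseteq N\setminus U_k$. By Lemma \ref{basic}(iii),
\[
(k,H_1,H_2)\succeq(k',H'_1,H'_2)\iff k\ge k'\text{ and }H'_i\subseteq H_i\cup U_k\text{ for }i=1,2.
\]
A triple is stable exactly when $H_1=H_2=N\setminus U_k$. Thus $\St\cong K$ and $\mu_W=(0,N,N)$. By the last display, a triple dominates $\mu_W$ exactly when it is stable.
\end{proof}

Two firms are needed, since a many-to-one market with one firm has a single stable matching.

\subsection{The whole lattice}

Call a finite lattice \textbf{realizable} if it is isomorphic to $\Q(M)$ for some finite many-to-one market $M$. With one firm, $\Q$ is the lattice of chosen sets of a path independent choice function. These are the lower locally distributive lattices \citep{kosh,JD}, which are easy to recognize. A second firm changes the situation.

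\begin{theorem}\label{thNP}
Deciding whether a finite lattice, given by its order relation, is realizable is NP-complete. It is NP-hard even to distinguish lattices that are realizable with two firms from lattices that are not realizable at all.
\end{theorem}

We begin with two features of a market that are reflected in its lattice. For a worker $w$ with a non-empty list, let $\sigma_w$ be the matching whose only pair joins $w$ to her first choice.

\begin{lemma}\label{visible}
\begin{enumerate}[(i)]
\item Each $\sigma_w$ is a join-irreducible element of $\Q$, and $\mu\succeq\sigma_w$ whenever $\mu\in\Q$ employs $w$. In particular, each atom of $\Q$ consists of one pair.
\item If $\lambda$ covers $\nu$ in $\Q$ and they differ only at firm $g$, then $\lambda\setminus\nu$ consists of one pair $x$, which involves $g$, and $\lambda=\nu+x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Lemma \ref{join}(ii), applied to the empty matching, gives $\sigma_w\in\Q$. If $\mu$ employs $w$, then her first choice either employs or rejects her, so $\sigma_w$ avoids $O(\mu)$ and $\mu\succeq\sigma_w$. If $\sigma_w=\mu\vee\mu'$, then $\sigma_w\subseteq\mu\cup\mu'$. So one of $\mu,\mu'$ employs $w$ and therefore equals $\sigma_w$.

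(ii) Take $x=(g,w)\in\lambda\setminus\nu$. Then $x\in D(\lambda)\subseteq D(\nu)$. Each firm that $w$ prefers to $g$ rejects her at $\lambda$, and hence at $\nu$. So $x\in C_W(D(\nu))$. Since $\nu\cup\{x\}$ avoids $O(\lambda)$, we get $\lambda\succeq\nu+x\succ\nu$. Therefore $\lambda=\nu+x\subseteq\nu\cup\{x\}$.
\end{proof}

For instance, the five-element diamond is not realizable. Its atoms would be $\{x\},\{y\},\{z\}$, and its top would be contained in $\{x,y\}\cap\{x,z\}\cap\{y,z\}=\emptyset$.

Hardness will come from graph colouring. We build a lattice in which each vertex corresponds to the hiring of one worker by one firm. The lattice shows that adjacent vertices use different workers, and that few workers are available for this purpose, but it does not show who is hired.

\paragraph{Encoding a graph.}
Fix $r\ge1$, and let $G$ be a non-empty graph with minimum degree at least two. Let $N$ be its set of half-edges, and let $\pi(n)$ be the vertex of $n\in N$. Choose a linear order $<_1$ on $N$ in which the half-edges at each vertex are consecutive. Choose a linear order $<_2$ in which the two halves of each edge are consecutive. A \textbf{link} is either a pair of half-edges at the same vertex that are neighbours in $<_1$, or the pair of halves of an edge.

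Let $Z=\{s,s'\}\cup\{u_n,\bar u_n:n\in N\}$. For $I\subseteq N$, write $u_I=\{u_n:n\in I\}$ and $\bar u_I=\{\bar u_n:n\in I\}$. We define four linear orders on $Z$ from $<_1$, $<_2$ and their reverses. In each of them, replace $n$ by $u_n$ with $\bar u_n$ immediately above it. In the first two, put $s$ at the top and $s'$ at the bottom. In the two reverses, put $s'$ at the top and $s$ at the bottom.

For $P\subseteq Z$, let $\kappa(P)$ be the set of maxima of $P$ in the four orders. This is a substitutable and consistent choice function \citep{AM}. Let $\rho(P)=\{z\in Z:z\notin\kappa(P\cup\{z\})\}$ be the set of elements that lie strictly below some member of $P$ in each order, and let $[P]=P\cup\rho(P)$. Both $\rho(P)$ and $[P]$ increase with $P$ and depend only on $\kappa(P)$. Comparing an order with its reverse shows that, if $I$ is a singleton or a link,
\begin{equation}\label{rho}
\rho(\{s\})=\rho(\{s'\})=\rho(u_I)=\emptyset,\qquad\rho(\bar u_I)=u_I,\qquad[\{s,s'\}]=Z.
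\end{equation}
Call $P$ \textbf{quiet} if $\{n:u_n\in\rho(P)\}$ is contained in a link. By \eqref{rho}, each such $\bar u_I$ is quiet, while $\{s,s'\}$ is not. Finally, for $R\subseteq Z$ let $V(R)=\{\pi(n):u_n\in[R]\}$.

\paragraph{The markets $M_\chi$.}
Let $\chi$ be any map from the vertices of $G$ to $\{1,\dots,r\}$. The market $M_\chi$ has firms $f$ and $g$, and workers $Z\cup A$, where $A=\{a_1,\dots,a_r,b,e\}$. Workers' lists, best firm first, are
\[
s,\ s',\ \bar u_n:\ g;\qquad\quad u_n,\ e:\ g,f;\qquad\quad a_c,\ b:\ f,g.
\]
From a set $S$ of workers who list it, each firm hires $\kappa(S\cap Z)$. It treats the members of $S\cap A$ as follows.
\begin{itemize}
\item Firm $g$ hires $b$. It hires $e$ unless $b\in S$. It hires $a_c$ if and only if $S\cap Z$ is quiet.
\item Let $\Gamma(S)=\chi(V(S\cap Z))$ if $e\in S$, and $\Gamma(S)=\emptyset$ otherwise. Firm $f$ hires $e$. It hires $a_c$ unless $c\in\Gamma(S)$. It hires $b$ unless $\Gamma(S)\cup\{c:a_c\in S\}=\{1,\dots,r\}$.
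\end{itemize}
Each reason for rejection persists when $S$ grows, so both rules are substitutable. Removing rejected workers does not change $\kappa(S\cap Z)$. At $g$ it does not change whether $b\in S$, and at $f$ it changes neither $\Gamma(S)$ nor $\Gamma(S)\cup\{c:a_c\in S\}$. So both rules are consistent.

The submarkets with worker sets $Z$ and $A$ do not depend on $\chi$. Let $\mathcal C$ and $\mathcal B$ be their lattices of worker-quasi-stable matchings. Writing $P$ for the staff of $g$ and $R$ for the staff of $f$,
\[
\mathcal C=\{(P,R):\kappa(P)=P,\ \kappa(R)=R,\ R\subseteq\rho(P)\cap u_N\}.
\]
The sets $\rho(P)$, $[P]$ and $V(R)$ increase along the order of $\mathcal C$. Also, $R\subseteq\rho(P)$ implies $[R]\subseteq\rho(P)$. Hence, for $(P,R)\in\mathcal C$,
\begin{equation}\label{small}
\text{if $P$ is quiet, then $V(R)$ is empty, one vertex, or two adjacent vertices.}
\end{equation}

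In $\mathcal B$, firm $f$ never rejects an $a_c$, so no $a_c$ works for $g$. If $e$ works for $f$, then $b$ works for $g$. If $b$ works for $g$, then all $a_c$ work for $f$ and $e$ does not work for $g$. So there are exactly two elements in which $b$ works for $g$. Let $\top$ be the one in which $e$ works for $f$. Its only pending offers are the pairs $(g,a_c)$, so it is the greatest element of $\mathcal B$. Apart from these two, each element of $\mathcal B$ employs workers only at their first choices, and is thus a join of some of the $r+2$ matchings $\sigma_w$. Therefore
\begin{equation}\label{count}
\mathcal B\text{ has at most }r+4\text{ join-irreducible elements.}
\end{equation}

\paragraph{The lattice $L_G$.}
Let $L_G$ be the set of tuples $(P,R,\beta,T)$ with $(P,R)\in\mathcal C$, $\beta\in\mathcal B$ and $T\subseteq V(R)$, where $T=\emptyset$ unless $\beta=\top$ and $P$ is quiet. Set $(P,R,\beta,T)\succeq(P',R',\beta',T')$ if
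\begin{equation}\label{order}
(P,R)\succeq(P',R'),\qquad\beta\succeq\beta',\qquad\text{and}\qquad T'\subseteq T\text{ or $P$ is not quiet.}
\end{equation}
Quietness is inherited downwards in $\mathcal C$, so this is a partial order, and it has a least element. The join of two tuples is found by taking joins in $\mathcal C$ and $\mathcal B$. Its last coordinate is $T\cup T'$ if the resulting first coordinate is quiet, and $\emptyset$ otherwise. So $L_G$ is a lattice.

This lattice is defined without reference to $\chi$. By \eqref{small}, it has at most $4|\mathcal B|(|Z|+1)^8$ elements, and for fixed $r$ it can be built from $G$ in polynomial time.

\begin{lemma}\label{yes}
If $\chi$ is a proper $r$-colouring of $G$, then $\Q(M_\chi)\cong L_G$.
\end{lemma}
\begin{proof}
First, we describe the matchings $\mu\in\Q(M_\chi)$. Firms' decisions about workers in $Z$ depend only on workers in $Z$. So the conditions on these workers say exactly that the restriction of $\mu$ to $Z$ is some $(P,R)\in\mathcal C$. For the workers in $A$ there are two cases.
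\begin{enumerate}
\item[\textbf{1.}] \textbf{Worker $e$ does not work for $f$.} Then $f$ rejects no $a_c$, so none of them works for $g$. The remaining conditions say exactly that the restriction of $\mu$ to $A$ is some $\beta\in\mathcal B\setminus\{\top\}$. Assign to $\mu$ the tuple $(P,R,\beta,\emptyset)$.
\item[\textbf{2.}] \textbf{Worker $e$ works for $f$.} Then $g$ rejects $e$, so $b$ works for $g$, so $f$ rejects $b$. Hence $f$ employs each $a_c$ with $c\notin\chi(V(R))$, and it rejects the other $a_c$. Firm $g$ may employ any subset of the latter if $P$ is quiet, and employs none of them otherwise. All matchings so described are worker-quasi-stable. When $P$ is quiet, $\chi$ is injective on $V(R)$ by \eqref{small}. So there is a unique $T\subseteq V(R)$ with $\chi(T)=\{c:a_c\in\mu(g)\}$. Assign to $\mu$ the tuple $(P,R,\top,T)$.
\end{enumerate}
This defines a bijection from $\Q(M_\chi)$ onto $L_G$.

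Second, we compare the orders. Recall that $\mu\succeq\mu'$ means that $\mu'$ avoids $O(\mu)$. We examine this condition on three groups of pairs.

On pairs with a worker in $Z$, it says that $(P,R)\succeq(P',R')$.

On pairs with a worker in $A$, other than the pairs $(g,a_c)$, the set $O(\mu)$ coincides with the pending offers of $\beta$ in the submarket $A$. If $\beta'\ne\top$, the condition therefore says that $\beta\succeq\beta'$. If $\beta'=\top$, it holds when $\beta=\top$, since $O(\mu)$ then has no pair in this group. It fails when $\beta\neq\top$, since then $(f,e)\in\mu'\cap O(\mu)$. So again it says that $\beta\succeq\beta'$.

On the pairs $(g,a_c)$, it says that $P$ is not quiet or $\chi(T')\subseteq\chi(T)$. If $P$ is quiet and $(P,R)\succeq(P',R')$, then $T$ and $T'$ lie in $V(R)$, where $\chi$ is injective. The inclusion is then equivalent to $T'\subseteq T$. Together, the three conditions are \eqref{order}.
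\end{proof}

\begin{lemma}\label{no}
If $L_G$ is realizable, with any number of firms, then $G$ is $(r+4)$-colourable.
\end{lemma}
\begin{proof}
Identify $L_G$ with $\Q(M)$, so that each tuple is a matching of $M$.

\textbf{Step 1: a distinguished firm.} Fix $n\in N$. By \eqref{rho}, the tuples $\alpha,\alpha',\alpha''$ with first coordinates $\{s\},\{s'\},\{u_n\}$ and all other coordinates empty are atoms. By Lemma \ref{visible}(i), each consists of one pair. Let
\[
\tau=\alpha\vee\alpha'=(\{s,s'\},\emptyset,\emptyset,\emptyset),
\]
and note that $\tau\succeq\alpha''$. Suppose that $\alpha$ and $\alpha'$ involve different firms. Then $\tau$ agrees with $\alpha$ or with $\alpha'$ at the firm of $\alpha''$. So $\alpha\succeq\alpha''$ or $\alpha'\succeq\alpha''$, which is false. Hence $\alpha$ and $\alpha'$ involve the same firm $g^*$, and only $g^*$ has employees at $\tau$.

\textbf{Step 2: at most $r+4$ workers have a first choice other than $g^*$.} A tuple with $P\neq\emptyset$ dominates $(P,\emptyset,\emptyset,\emptyset)$, which is a non-empty matching below $\tau$. By \eqref{sandwich} with $\nu=\emptyset$, firm $g^*$ has employees at this matching, and hence at every tuple with $P\ne\emptyset$. So if the first choice of $w$ is not $g^*$, the first coordinate of $\sigma_w$ is empty. The tuples with $P=\emptyset$ are those below $(\emptyset,\emptyset,\top,\emptyset)$, and they form a copy of $\mathcal B$. The claim follows from Lemma \ref{visible}(i) and \eqref{count}.

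\textbf{Step 3: a proper colouring by workers.} For a singleton or link $I$, and $v\in\pi(I)$, define
\[
m_I=(\bar u_I,u_I,\top,\emptyset),\qquad j_{I,v}=(\bar u_I,u_I,\top,\{v\}).
\]
Both belong to $L_G$ by \eqref{rho}, and $j_{I,v}$ covers $m_I$. Since $\{s,s'\}$ is not quiet, $m_I\vee\tau\succeq j_{I,v}$. By Lemma \ref{join}(i), $m_I\vee\tau$ agrees with $m_I$ at every firm other than $g^*$. By \eqref{sandwich}, so does $j_{I,v}$. Lemma \ref{visible}(ii) then gives a pair $x_{I,v}\in O(m_I)$, involving $g^*$, with
\[
j_{I,v}=m_I+x_{I,v}.
\]
When $I=\{n\}$, write simply $m_n$, $j_n$ and $x_n$.

Let $I$ be a link and $n\in I$. Then
\[
x_{I,\pi(n)}\in j_{I,\pi(n)}=m_I\vee j_n\subseteq m_I\cup m_n\cup\{x_n\}.
\]
Both $m_I$ and $m_n$ avoid $O(m_I)$, because $m_I\succeq m_n$. Therefore $x_{I,\pi(n)}=x_n$.

If $I=\{n,n'\}$ is a link at one vertex, this gives $x_n=x_{n'}$. Such links connect all half-edges at a vertex $v$, so there is a worker $w(v)$ with $x_n=(g^*,w(v))$ whenever $\pi(n)=v$. If instead $I=\{n,n'\}$ is an edge with ends $v$ and $v'$, then
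\[
m_I+x_n=j_{I,v}\ne j_{I,v'}=m_I+x_{n'},
\]
so $w(v)\ne w(v')$.

\textbf{Step 4: the first choice of $w(v)$ is not $g^*$.} Suppose it is. Since $v$ has degree at least two, there are distinct half-edges $n,n'$ at $v$, and $\sigma_{w(v)}=\{x_n\}$. Both $j_n$ and $j_{n'}$ employ $w(v)$, so both dominate $\sigma_{w(v)}$. The first coordinate of $\sigma_{w(v)}$ is then contained in $[\{\bar u_n\}]\cap[\{\bar u_{n'}\}]$, which is empty by \eqref{rho}. Hence $m_n\succeq(\emptyset,\emptyset,\top,\emptyset)\succeq\{x_n\}$, contradicting $x_n\in O(m_n)$.

By Steps 2--4, $v\mapsto w(v)$ is a proper colouring with at most $r+4$ colours.
\end{proof}

Membership in NP needs an argument, because a choice function may take exponential space to write down.

\begin{lemma}\label{inNP}
Realizability is in NP.
\end{lemma}
\begin{proof}
A certificate for a lattice $L$ consists of at most $|L|$ firms, at most $|L|$ workers with their lists, the set $X$ of listed pairs, and sets $Y_\ell\subseteq D_\ell\subseteq X$ for $\ell\in L$. These must satisfy
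\[
Y_0=\emptyset,\qquad Y_{\ell\vee\ell'}\subseteq Y_\ell\cup Y_{\ell'},\qquad D_{\ell\vee\ell'}\subseteq D_\ell\qquad\text{for all }\ell,\ell'\in L.
\]
For each firm $f$ and $S\subseteq X(f)$, there is then a greatest $\ell=\ell(f,S)$ with $Y_\ell(f)\subseteq S$. Define
\[
C'_f(S)=S\cap D_{\ell(f,S)}.
\]
This rule is substitutable because $\ell(f,S)$ increases with $S$. It is consistent because $C'_f(S)\supseteq Y_{\ell(f,S)}(f)$, so removing rejected workers does not change $\ell(f,S)$. We obtain a market $M'$ whose choices can be evaluated in polynomial time. Using Corollary \ref{list} with $k=|L|+1$, the verifier checks in polynomial time that $\ell\mapsto Y_\ell$ is an isomorphism from $L$ onto $\Q(M')$. An accepted lattice is clearly realizable.

Conversely, let $L=\Q(M)$. By Theorem \ref{thmeet}(i), we may replace $M$ by $M^{O(\mu_F)}$. This removes all pairs of the firms that have no employees at $\mu_F$. After deleting unacceptable pairs and agents without pairs, we have $|F|\le|W|$, and $|W|\le|L|$ by Lemma \ref{visible}(i). Take $Y_\mu=\mu$ and $D_\mu=D(\mu)$ for $\mu\in L$. The required inclusions hold by Lemmas \ref{basic} and \ref{join}.

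Let $D'$ denote demand in $M'$. By substitutability, $C_f(S)\subseteq C'_f(S)$. This and the definition of $C'_f$ give, for $Y\subseteq X$,
\begin{equation}\label{DD}
D(Y)\subseteq D'(Y),\qquad\text{and}\qquad D'(Y)\subseteq D(\mu)\ \text{ if }\mu\in\Q(M)\text{ and }\mu\subseteq Y.
\end{equation}
In particular, $D'(\mu)=D(\mu)$ for $\mu\in\Q(M)$. So $\Q(M)\subseteq\Q(M')$, and the two orders agree on $\Q(M)$ by Lemma \ref{basic}(iii). Now let $Y\in\Q(M')$. Since $Y\subseteq C_W(D'(Y))$ and $D'(Y)\supseteq D(Y)$, Lemma \ref{basic}(iv) shows that $\mu=C_F(Y)$ is in $\Q(M)$. By \eqref{DD}, $Y\subseteq D'(Y)\subseteq D(\mu)=D(Y)$, so $Y=C_F(Y)=\mu$. Thus $\Q(M')=\Q(M)$, and the certificate is accepted.
\end{proof}

\noindent\begin{proof}[Proof of Theorem \ref{thNP}]
By Lemma \ref{inNP}, only hardness remains. Deciding whether a graph $G_0$ is 3-colourable is NP-complete \citep{GJS}. Let $G$ consist of five disjoint copies of $G_0$, together with all edges between different copies. Its minimum degree is at least four, and its chromatic number is five times that of $G_0$. Build $L_G$ with $r=15$. If $G_0$ is 3-colourable, then $L_G$ is realizable with two firms by Lemma \ref{yes}. Otherwise $G$ needs at least $20>r+4$ colours, and $L_G$ is not realizable by Lemma \ref{no}.
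\end{proof}

\section{Sublattices under the Law of Aggregate Demand}\label{lad}

By Theorem \ref{thuniv}, every finite lattice is a sublattice of some $\Q$. This fails when firms satisfy the \textbf{law of aggregate demand} (LAD), that is, when $S'\subseteq S$ implies $|C_f(S')|\le|C_f(S)|$. Example \ref{ex} shows that LAD still permits a pentagon, but a larger configuration is excluded.

\begin{proposition}\label{fano}
In a finite many-to-one market satisfying LAD, no sublattice of $\Q$ is isomorphic to the lattice of subspaces of the Fano plane.
\end{proposition}

The proof rests on a consequence of Theorem \ref{thmeet} that does not need LAD. Let $E(\mu)$ be the set of workers employed at $\mu$.

\begin{lemma}\label{employed}
For $\mu,\mu'\in\Q$, we have $E(\mu)\cap E(\mu')\subseteq E(\mu\wedge\mu')$.
\end{lemma}
\begin{proof}
Let $w\in E(\mu)\cap E(\mu')$, and let $x$ be the better of her two jobs, say $x\in\mu$. By worker-quasi-stability, she strictly prefers $x$ to each of her offers in $O=O(\mu)\cup O(\mu')$. So $x$ is acceptable to her in $M^O$. Also $x\in D(\mu)\subseteq D(\mu\wedge\mu')$. Since $\mu\wedge\mu'$ is stable in $M^O$, it employs $w$.
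\end{proof}

\noindent\begin{proof}[Proof of Proposition \ref{fano}]
By LAD, $\mu\succeq\nu$ implies $|E(\mu)|\ge|E(\nu)|$. Suppose that three matchings have pairwise meets $\nu$ and pairwise joins $\mu$. By Lemma \ref{join}(i), a worker in $E(\mu)$ is employed in at least two of the three. By Lemma \ref{employed}, she is in $E(\nu)$. Comparing sizes gives $E(\mu)=E(\nu)$.

Now suppose that $\Q$ contains a copy of the Fano lattice, with bottom $\mathbf 0$ and top $\mathbf 1$. Each line has three points, and each point is on three lines. Hence $E(\ell)=E(\mathbf 0)$ for each line $\ell$, and $E(p)=E(\mathbf 1)$ for each point $p$. Two distinct points meet in $\mathbf 0$, so $E(\mathbf 1)\subseteq E(\mathbf 0)$ by Lemma \ref{employed}, and comparing sizes gives equality. Thus all matchings in the copy employ the same set $W'$ of workers.

These matchings are stable in the submarket with workers $W'$. All stable matchings of that submarket belong to $\Q$, so the copy is a sublattice of its stable lattice. Under substitutability, consistency and LAD, the stable lattice is distributive \citep{alkan}. The Fano lattice is not, a contradiction.
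\end{proof}

\section{Conclusions}\label{concl}

Both operations of the lattice of worker-quasi-stable matchings now have a description in terms of the market. For the join, firms choose from their pooled employees. For the meet, workers treat pending offers as outside options, and firms run deferred acceptance. In many-to-one markets, the part of the lattice above the worker-optimal stable matching can be any lattice, while recognizing the possible whole lattices is NP-complete.

Theorem \ref{thNP} uses the facts that each worker holds one job and that each firm--worker pair has one contract. We have not settled the recognition problem for many-to-many markets or for markets with contracts. It also remains open under LAD, where Proposition \ref{fano} gives only a necessary condition.

\begin{thebibliography}{99}
\bibitem[Aizerman and Malishevski(1981)]{AM} Aizerman, M. and A. Malishevski (1981): ``General theory of best variants choice: some aspects,'' \emph{IEEE Transactions on Automatic Control}, 26, 1030--1040.
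\bibitem[Alkan(2002)]{alkan} Alkan, A. (2002): ``A class of multipartner matching markets with a strong lattice structure,'' \emph{Economic Theory}, 19, 737--746.
\bibitem[Blair(1984)]{blair84} Blair, C. (1984): ``Every finite distributive lattice is a set of stable matchings,'' \emph{Journal of Combinatorial Theory A}, 37, 353--356.
\bibitem[Blair(1988)]{blair88} Blair, C. (1988): ``The lattice structure of the set of stable matchings with multiple partners,'' \emph{Mathematics of Operations Research}, 13, 619--628.
\bibitem[Blum et al.(1997)]{blum} Blum, Y., A. Roth and U. Rothblum (1997): ``Vacancy chains and equilibration in senior-level labor markets,'' \emph{Journal of Economic Theory}, 76, 362--411.
\bibitem[Bonifacio et al.(2022)]{B22} Bonifacio, A. G., N. Gui\~naz\'u, N. Juarez, P. Neme and J. Oviedo (2022): ``The lattice of worker-quasi-stable matchings,'' \emph{Games and Economic Behavior}, 135, 188--200; arXiv:2103.16330.
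\bibitem[Bonifacio et al.(2026a)]{BJM26} Bonifacio, A. G., N. Juarez and P. B. Manasero (2026a): ``Lattice operations for the stable set in many-to-many markets via re-equilibration dynamics,'' arXiv:2407.21198.
\bibitem[Bonifacio et al.(2026b)]{BJM26b} Bonifacio, A. G., N. Juarez and P. B. Manasero (2026b): ``The lattice of worker-quasi-stable matchings under strong substitutability for firms,'' arXiv:2612.05955.
\bibitem[Danilov(2026)]{danilov} Danilov, V. I. (2026): ``Each complete lattice is a lattice of stable systems,'' arXiv:2612.33152.
\bibitem[En and Faenza(2026)]{EF} En, C. and Y. Faenza (2026): ``All finite lattices are stable matching lattices,'' \emph{Mathematics of Operations Research}; arXiv:2504.17916.
\bibitem[Gale and Shapley(1962)]{GS} Gale, D. and L. Shapley (1962): ``College admissions and the stability of marriage,'' \emph{American Mathematical Monthly}, 69, 9--15.
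\bibitem[Garey et al.(1976)]{GJS} Garey, M., D. Johnson and L. Stockmeyer (1976): ``Some simplified NP-complete graph problems,'' \emph{Theoretical Computer Science}, 1, 237--267.
\bibitem[Hatfield and Milgrom(2005)]{HM} Hatfield, J. and P. Milgrom (2005): ``Matching with contracts,'' \emph{American Economic Review}, 95, 913--935.
\bibitem[Johnson and Dean(2001)]{JD} Johnson, M. and R. Dean (2001): ``Locally complete path independent choice functions and their lattices,'' \emph{Mathematical Social Sciences}, 42, 53--87.
\bibitem[Koshevoy(1999)]{kosh} Koshevoy, G. (1999): ``Choice functions and abstract convex geometries,'' \emph{Mathematical Social Sciences}, 38, 35--44.
\bibitem[Sotomayor(1996)]{soto} Sotomayor, M. (1996): ``A non-constructive elementary proof of the existence of stable marriages,'' \emph{Games and Economic Behavior}, 13, 135--137.
\bibitem[Wu and Roth(2018)]{wu} Wu, Q. and A. Roth (2018): ``The lattice of envy-free matchings,'' \emph{Games and Economic Behavior}, 109, 201--211.
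\bibitem[Yang(2023)]{yang} Yang, Y.-Y. (2023): ``Reachable stability lattices after population shocks,'' arXiv:2305.17948, revised version.
\end{thebibliography}

\end{document}
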